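\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{con}{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of increased and enhanced binding]
{A short proof of the increase of binding energy and of enhanced binding
in non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Vougalter and Vugalter showed that the photon field strictly raises the
binding energy of a particle and strictly lowers its binding threshold, provided
that the self-energy is an eigenvalue at total momentum zero. We deduce both
theorems from one lower bound on the Schr\"odinger operator, which follows from
a commutation relation and the Cauchy--Schwarz inequality. Hardy's inequality
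takes the place of the theory of zero-energy resonances.
\end{abstract}
\maketitle

\section{Introduction.}

A charged particle in a potential $V$ is governed by the Schr\"odinger operator
$h=p^2+V$ if radiation is ignored, and by the Pauli--Fierz operator $H$ if it is
not. Photons make the particle heavier, so one expects two effects.
\begin{enumerate}
\item A potential slightly too weak to give $h$ a bound state still gives $H$ a
ground state (enhanced binding).
\item If $h$ has a bound state, its binding energy is strictly smaller than the
binding energy $\Delta_E$ of $H$.
\end{enumerate}

Griesemer, Lieb and Loss \cite{GLL} obtained the non-strict form of (2), and
showed that $H$ has a ground state whenever $\Delta_E>0$. Effect (1) was
established by Hiroshima and Spohn \cite{HS} in the dipole approximation at large
coupling, and by Hainzl, Vougalter and Vugalter \cite{HVV} for a spinless
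particle at small coupling. Hainzl \cite{H} proved (2) at small coupling.

Chen, Vougalter and Vugalter \cite{CVV} proved both effects at any coupling for
which the free system has a ground state of total momentum zero (Condition~1
below). For each effect they build a trial state from a Schr\"odinger
eigenfunction. In case (1) they must take it from a family of operators
approaching the threshold, and they rely on a theorem about the convergence of
these eigenfunctions to a zero-energy resonance. K\"onenberg and Matte \cite{KM}
later removed Condition~1, and also treated more general potentials and the
semi-relativistic model. Their proof too requires the convergence of
eigenfunctions to threshold states.

Here we argue in the opposite direction. Rather than use eigenfunctions of $h$
to bound $H$ from above, we use the lower bound of $H$ to bound $h$ from below.
The result is
\begin{equation}\label{main}
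h+\Delta_E\ \ge\ c\,\frac{p^2}{1+p^2}\qquad\text{for some } c>0 .
\end{equation}
Its proof uses no spectral information about $h$, so the threshold case needs no
separate construction. Taking the expectation of \eqref{main} in the ground
state of $h$ gives (2). If $\Delta_E$ were zero at the threshold, then
\eqref{main} and Hardy's inequality would let us strengthen the potential
without creating a bound state of $h$. This gives (1).

Some ingredients are borrowed. The gain in \eqref{main} comes from the same
off-diagonal matrix element as the gain in \cite{CVV}. The commutation relation
in Lemma~1 is, up to the form factor, the one with which Lieb and Loss \cite{LL}
bound the self-energy from below. The Appendix, which is not needed for the two
main theorems, shows that our proof also works without Condition~1. There we use
approximate ground states, as in \cite{KM}, and the average over translations
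from \cite{GLL}.

\section{Definitions and main theorems.}

We work in the setting of \cite{CVV}. Let $\alpha>0$ and $g\in\{0,1\}$, and let
$\mathcal F$ be the photon Fock space over $L^2(\R^3\times\{1,2\})$. Put
$\cH_0=\mathcal F$ if $g=0$, and $\cH_0=\mathbb C^2\otimes\mathcal F$ if $g=1$.
On $\cH=L^2(\R^3)\otimes\cH_0$ define
\[
T=(p+\sqrt\alpha A(x))^2+g\sqrt\alpha\,\sigma\cdot B(x)+H_f,\qquad H=T+V .
\]
Here $p=-i\nabla_x$, $\sigma$ denotes the Pauli matrices, $H_f=d\Gamma(|k|)$,
$B=\operatorname{curl}A$, and
\[
A_j(x)=a(e^{-ikx}G_j)+a^*(e^{-ikx}G_j),\qquad
G(k,\lambda)=\frac{\chi(|k|)}{2\pi|k|^{1/2}}\,\varepsilon_\lambda(k).
\]
The real orthonormal polarization vectors satisfy
$k\cdot\varepsilon_\lambda(k)=0$. The cutoff $\chi$ has bounded support. As is
implicit in \cite{CVV}, it is a real, nonzero element of $L^2(\R_+)$. The
potential $V\in L^2_{loc}(\R^3)$ is real and radial, and tends to zero at
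infinity. Thus $V$ is infinitesimally form bounded by $p^2$, and $h=p^2+V$ has
essential spectrum $[0,\infty)$.

Writing $s$ for the spectrum, we set
\[
E_0=\inf s(T),\qquad E_1=\inf s(H),\qquad \Delta_E=E_0-E_1 .
\]
When the discrete spectrum $s_{disc}(h)$ is nonempty, $-e_0$ is its lowest point.

For enhanced binding one takes $V=\beta V_0$, where $V_0$ is radial, has a
nonzero negative part, and satisfies
\begin{equation}\label{short}
|V_0(x)|\le c_0(1+|x|)^{-2}.
\end{equation}
(In \cite{CVV} the exponent is $-2-\delta$ with $\delta>0$.) We then write
$h_\beta$ and $H_\beta$ for the two operators. The threshold $\beta_0<\infty$ is
the least nonnegative number such that $s_{disc}(h_\beta)\ne\emptyset$ for all
$\beta>\beta_0$. The threshold $\beta_1$ is the least one such that $H_\beta$ has
a ground state for all $\beta>\beta_1$.

With $P_f=d\Gamma(k)$, the fibre of $T$ at total momentum zero is the operator
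\[
T_0=\Pi^2+g\sqrt\alpha\,\sigma\cdot B(0)+H_f,\qquad \Pi=\sqrt\alpha A(0)-P_f,
\]
on $\cH_0$. Inner products are linear in the second argument, and matrix elements
and inequalities are meant in the sense of forms. By the standard bound
\begin{equation}\label{field}
\|a^\#(F)\psi\|\le\|(1+|k|^{-1/2})F\|\,\|(H_f+1)^{1/2}\psi\|,
\qquad a^\#\in\{a,a^*\},
\end{equation}
the form domain of $T$ and $H$ is $D(p)\cap D(H_f^{1/2})$, and that of $T_0$ is
$\cQ=D(P_f)\cap D(H_f^{1/2})$.

\begin{con}
The equation $T_0\psi_0=E_0\psi_0$ has a solution with $\|\psi_0\|=1$.
\end{con}

\begin{thm}[Increase of the binding energy, \cite{CVV}]
Under Condition~1, $\Delta_E>e_0$ whenever $s_{disc}(h)\neq\emptyset$.
\end{thm}

\begin{thm}[Enhanced binding, \cite{CVV}]
Under Condition~1, $\beta_1<\beta_0$ for every $V_0$ as above.
\end{thm}

\noindent{\em Remark.}
Since $\beta_1$ is defined through ground states, the last line of the proof of
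Theorem~2 invokes the criterion of \cite[Theorem~2.1]{GLL}, exactly as \cite{CVV}
and \cite{KM} do. For one particle it reads: {\em if the negative part of $V$
vanishes at infinity and is infinitesimally form bounded by $p^2$, and if
$E_1<E_0$, then $E_1$ is an eigenvalue of $H$.} It is written in \cite{GLL} for
the sharp cutoff, with the comment that other radial cutoffs may be substituted.
Our energy inequalities do not depend on this criterion.

\medskip
In \cite{CVV} an unconditional corollary for small $\alpha$ is obtained by
checking Condition~1 with renormalization group methods. That corollary is
contained in the following statement, essentially due to \cite{KM}, which we
reprove in the Appendix.

\begin{thm}
For every $\alpha>0$, the conclusions of Theorems 1 and 2 hold without
Condition~1.
\end{thm}

\section{Proof of Theorem 1.}

All we need to know about the field is that the components of $\Pi$ have no
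common eigenvector.

\begin{lem}
For every unit vector $\psi\in\cQ$ there is $\phi\in\cQ$ such that
$(\phi,\psi)=0$ and the vector $v=(\phi,\Pi\psi)\in\mathbb C^3$ is nonzero.
\end{lem}

\begin{proof}
Let $X_j=a^*(G_j)-a(G_j)$ and $\kappa=\sqrt\alpha\sum_j\|G_j\|^2>0$. Since
$k\cdot G=0$,
\[
\sum_{j=1}^3[\Pi_j,X_j]=2\kappa-a^*(k\cdot G)-a(k\cdot G)=2\kappa
\]
on vectors with finitely many photons of bounded momenta. These are dense in
$\cQ$ in the form norm, and $X_j$ is skew-symmetric, so by \eqref{field} we get
$\sum_j\Re(X_j\psi,\Pi_j\psi)=\kappa$. As $(\psi,X_j\psi)$ is imaginary and
$(\psi,\Pi_j\psi)$ is real, this can be written as
\begin{equation}\label{comm}
\sum_{j=1}^3\Re(\phi_j,\Pi_j\psi)=\kappa,\qquad
\phi_j=X_j\psi-(\psi,X_j\psi)\psi\in\psi^\perp .
\end{equation}
Hence some $\Pi_j\psi$ is not orthogonal to $\psi^\perp$, nor therefore to its
dense subspace $\cQ\cap\psi^\perp$.
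\end{proof}

\begin{lem}
Under Condition~1, inequality \eqref{main} holds on $H^1(\R^3)$.
\end{lem}

\begin{proof}
Conjugation by the Lee--Low--Pines unitary $U=e^{ix\cdot P_f}$ turns
$p+\sqrt\alpha A(x)$ into $p+\Pi$, and $B(x)$ into $B(0)$. Therefore
\begin{equation}\label{K}
K:=U(H-E_1)U^*=(h+\Delta_E)\otimes1+1\otimes(T_0-E_0)
+2\sum_{j=1}^3p_j\otimes\Pi_j
\end{equation}
as a form on the algebraic tensor product $H^1\otimes\cQ$, and $K\ge0$.

Take $\phi$ and $v$ from Lemma~1 with $\psi=\psi_0$. Let $f,u\in H^1$ with $f$
real, so that $(f,pf)=0$. Using $(T_0-E_0)\psi_0=0$, $\phi\perp\psi_0$ and the
form boundedness of $V$, we read off from \eqref{K} that
\begin{equation}\label{entries}
\begin{aligned}
(f\otimes\psi_0,\,K\,f\otimes\psi_0)&=(f,(h+\Delta_E)f),\\
(u\otimes\phi,\,K\,f\otimes\psi_0)&=2\,(u,\,v\cdot p\,f),\\
(u\otimes\phi,\,K\,u\otimes\phi)&\le C\,(u,(1+p^2)u),
\end{aligned}
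\end{equation}
with $C>0$ independent of $u$. Since $K\ge0$, the first of these numbers is
nonnegative, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
4\,|(u,\,v\cdot p\,f)|^2\le C\,(u,(1+p^2)u)\,(f,(h+\Delta_E)f).
\end{equation}
The choice $u=(1+p^2)^{-1}\,v\cdot p\,f$ yields
\[
(f,(h+\Delta_E)f)\ge\frac4C\int_{\R^3}
\frac{|v\cdot\xi|^2}{1+\xi^2}\,|\hat f(\xi)|^2\,d\xi .
\]
The left side is unchanged when $f$ is rotated. Averaging over rotations replaces
$|v\cdot\xi|^2$ by $|v|^2\xi^2/3$, and we obtain \eqref{main} with
$c=4|v|^2/(3C)$. Real $f$ suffice, because both sides of \eqref{main} commute
with complex conjugation.
\end{proof}

To prove Theorem~1, let $hf_0=-e_0f_0$ with $\|f_0\|=1$. By \eqref{main},
\[
\Delta_E-e_0\ \ge\ c\,\Big(f_0,\frac{p^2}{1+p^2}\,f_0\Big)>0 .
\]

\section{Proof of Theorem 2.}

Split $f\in H^1$ into its parts $f_<$ and $f_>$ with momenta $|\xi|\le1$ and
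$|\xi|>1$. Hardy's inequality $|x|^{-2}\le4p^2$, applied to $f_<$, gives
$\|(1+|x|)^{-1}f\|\le2\|pf_<\|+\|f_>\|$. By \eqref{short} it follows that
\begin{equation}\label{hardy}
|V_0|\le 5c_0\min(p^2,1)\le10c_0\,\frac{p^2}{1+p^2}.
\end{equation}

Suppose that $\Delta_E\le0$ for the potential $\beta_0V_0$. Then \eqref{main} and
\eqref{hardy} give $h_{\beta_0}\ge\epsilon|V_0|$ with $\epsilon=c/(10c_0)$. So
$h_{\beta_0+\epsilon}$ is nonnegative and has no discrete spectrum, contrary to
the definition of $\beta_0$.

Consequently $\inf s(H_{\beta_0})<E_0$. That is, for some $\Psi$ in the form
domain, the affine function
\[
\beta\mapsto(\Psi,(H_\beta-E_0)\Psi)
\]
is negative at $\beta_0$. It is nonnegative at $\beta=0$, so it is negative on a
half-line $(\beta',\infty)$ with $0\le\beta'<\beta_0$. For all $\beta>\beta'$ we
thus have $E_1<E_0$, and $H_\beta$ has a ground state by the criterion of
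\cite{GLL}. Hence $\beta_1\le\beta'<\beta_0$. \qed

\section{Appendix}

We prove Theorem~3. Condition~1 was used only to obtain \eqref{CS} with some
$v\ne0$, so we derive this inequality again without it. By density we may take
$u$ and $f$ to be Schwartz functions, with $f$ real. We use one more published
result: for every $\alpha$, the operator $T$ is self-adjoint on
$D(p^2)\cap D(H_f)$ \cite{Hi,HH}. (The spin term, being infinitesimally
$H_f$-bounded, does not affect the domain.) By the closed graph theorem,
$p^2+H_f$ is then $T$-bounded.

We let $\cH$ and $T$ play the roles of $\cH_0$ and $T_0$, and from now on write
\[
\Pi=p+\sqrt\alpha A(x),\qquad X_j=a^*(e^{-ikx}G_j)-a(e^{-ikx}G_j).
\]
Again $\sum_j[\Pi_j,X_j]=2\kappa$ because $k\cdot G=0$. So \eqref{comm} holds for
unit vectors in the form domain of $T$. For $\phi,\psi$ in that domain, and with
the notation $f_y(x)=f(x-y)$, define
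\[
(u\otimes\phi,\,K\,f\otimes\psi):=
\int_{\R^3}\big(u_y\phi,\,(T+V_y-E_1)\,f_y\psi\big)\,dy .
\]
Each $T+V_y$ is unitarily equivalent to $H$, so the sesquilinear extension of this
form is nonnegative. Inserting $\Pi(f_y\psi)=(pf)_y\psi+f_y\Pi\psi$ and integrating
over $y$ first, we find that $K$ equals the right side of \eqref{K}, with $T$ in
place of $T_0$.

The commutators of $X_j$ with $p$ and with $H_f$ are field operators to which
\eqref{field} applies. Hence
\begin{equation}\label{Xbound}
\begin{aligned}
\|pX_j\psi\|&\le C'\|(p^2+H_f+1)\psi\|,\\
\|(H_f+1)^tX_j\psi\|&\le C'\|(H_f+1)^{t+1/2}\psi\|
\end{aligned}
\end{equation}
for $t=0,1$, and by interpolation for $t=\frac12$.

Choose unit vectors $\psi^{(n)}\in D(T)$ with $\|(T-E_0)\psi^{(n)}\|\to0$. By
\eqref{comm}, one of the three vectors $\phi_j$ built from $\psi^{(n)}$, call it
$\phi^{(n)}$, satisfies
\[
\phi^{(n)}\perp\psi^{(n)},\qquad |v^{(n)}|\ge\kappa/3,\qquad\text{where }
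v^{(n)}=(\phi^{(n)},\Pi\psi^{(n)}).
\]
The norms $\|(p^2+H_f)\psi^{(n)}\|$ are bounded, so by \eqref{Xbound} the
$\phi^{(n)}$ are bounded in the form norm of $T$. In particular
$v^{(n)}\to v\ne0$ along a subsequence.

Now replace $\psi_0,\phi$ by $\psi^{(n)},\phi^{(n)}$ in \eqref{entries}. The first
two relations hold in the limit along this subsequence, and the third holds with
$C$ independent of $n$. Passing to the limit in the Cauchy--Schwarz inequality
for $K$ gives \eqref{CS}. \qed

\end{document}
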